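\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GT}{\mathrm{G}_2}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\HP}{\mathbb{HP}^2}
\newcommand{\Lmb}{\Lambda}
\newcommand{\Ah}{\hat A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
\LARGE\bfseries Obstructions to taming \boldmath{$\Spin(7)$}-structures
\end{center}
\begin{center}
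Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the existence $h$-principle fails for $\Spin(7)$-structures that are tamed, in the sense of Donaldson and Segal, by a closed $4$-form. A closed tamed $8$-manifold satisfies $\Ah\geqslant1-b_1$, with a correction term coming from the cup product. This excludes the quaternionic projective plane and infinitely many other manifolds that carry $\Spin(7)$-structures. Finer obstructions are found when the fundamental group is abelian.
\end{abstract}

\section{Introduction}

The $4$-form $\Phi$ of a $\Spin(7)$-structure first appeared in the work of Bonan \cite{Bonan}, and Fern\'andez \cite{Fernandez} proved that it can only be closed if it is parallel. Closedness is what makes $\Phi$ useful for enumerative questions, since it gives topological bounds for the volume of a Cayley submanifold and the energy of an instanton \cite{DT,Tian}. But the rigidity that comes with it leaves no room for generic perturbations.

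Donaldson and Segal \cite{DS} proposed a remedy modelled on symplectic topology. They allow $\Phi$ to be arbitrary, and ask for a second $4$-form $\Omega$, which is closed and is definite on the curvatures of instantons. One then says that $\Omega$ \emph{tames} $\Phi$. The condition is open, and it preserves both bounds.

Our subject is the existence problem that this definition raises: can every $\Spin(7)$-structure on a closed manifold be deformed into a tamed one, provided there is a plausible class in $H^4$ for $\Omega$? There are reasons to expect so. The answer is yes on open manifolds, by Gromov's $h$-principle \cite{Gromov}. On a hypersurface, a closed $\Phi$ induces a coclosed $\GT$-structure, and these obey an $h$-principle even on closed manifolds \cite{CN}. Moreover, the known restrictions on manifolds with holonomy in $\Spin(7)$ come from Weitzenb\"ock formulae, and a tamed structure comes with no control of curvature. We know of no earlier obstruction of the kind found here.

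We prove that the answer is no. In Section~\ref{sec:tamed}, a $4$-form is treated as a symmetric bilinear form on $2$-forms, and in Section~\ref{sec:complex} its definiteness takes the place of the Weitzenb\"ock formula. The outcome is the inequality of Theorem~\ref{thm:main}, which is an equality for every torsion-free structure. In particular, a simply connected tamed manifold has $\Ah\geqslant1$.

Examples are collected in Section~\ref{sec:examples}. They include the three $8$-dimensional Wolf spaces, infinitely many $3$-connected manifolds, and manifolds with any prescribed fundamental group. On the Wolf spaces the energy bound itself fails, for every $\Spin(7)$-structure.

The last section deals with the borderline case $\Ah=0$ for fundamental group $\bZ^k$. We find that $k$ must be $1$, $2$, $4$ or $8$, just as in the torsion-free case, and obtain congruences for the higher $\Ah$-genera (Theorem~\ref{thm:abelian}). One consequence is that the product of $T^4$ with a simply connected $4$-manifold $X$ can only be tamed if $X$ is homeomorphic to a K3 surface.

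The ingredients are classical. The elliptic complex is that of Salamon \cite{Salamon} and Reyes Carri\'on \cite{RC}, and its index was used for torsion-free structures by Joyce \cite{Joyce} and Lewis \cite{Lewis}. The integration by parts is the energy identity of \cite{DS}. Our way of combining them imitates the proof of the four-dimensional formula $\frac12(\chi+\sigma)=1-b_1+b_2^+$ by means of the anti-self-duality complex \cite{AHS}. The use of a family of operators over the Jacobian goes back to Lusztig \cite{Lusztig}, and the parity statements are in the spirit of the work of Ruberman and Strle on homology tori \cite{RS}.

\section{Tamed \boldmath{$\Spin(7)$}-structures}\label{sec:tamed}

Unless stated otherwise, $M$ is a closed connected $8$-manifold. A $\Spin(7)$-structure on $M$ is a $4$-form $\Phi$ that is pointwise linearly equivalent to
\[
\tfrac12\omega^2+\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3\wedge dz_4),
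\]
where $\omega$ is the standard K\"ahler form of $\bC^4$. It determines a metric, a spin structure, and an orientation for which $\Phi\wedge\Phi>0$. Characteristic numbers will refer to this orientation.

We need the following standard facts \cite{Joyce,LM,Salamon}.
\begin{enumerate}
\item There is a splitting $\Lmb^2T^*=\Lmb^2_7\oplus\Lmb^2_{21}$, with projections $\pi_7,\pi_{21}$, such that
\begin{equation}\label{eq:sign}
\alpha\wedge\alpha\wedge\Phi=\bigl(3|\pi_7\alpha|^2-|\pi_{21}\alpha|^2\bigr)\vol.
\end{equation}
A connection is an \emph{instanton} if its curvature takes values in $\Lmb^2_{21}$.
\item The real spinor bundles are $S^+\cong\bR\oplus\Lmb^2_7$ and $S^-\cong T^*$. The Dirac operator from $S^+$ to $S^-$ has index $\Ah(M)$.
\item A closed spin $8$-manifold has a $\Spin(7)$-structure inducing its orientation if and only if $4p_2-p_1^2=8\chi$. By the formulae for $\Ah$ and the signature $\sigma$, this is the vanishing of
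\begin{equation}\label{eq:delta}
\delta(M)=3\sigma(M)-\chi(M)-48\Ah(M).
\end{equation}
\end{enumerate}

Any $4$-form $\Omega$ defines a quadratic form $\alpha\mapsto\alpha\wedge\alpha\wedge\Omega$ on $\Lmb^2T^*$. The next definition is that of \cite{DS}, up to a sign convention and a normalisation of $\Omega$.

\begin{definition}
A closed $4$-form $\Omega$ \emph{tames} $\Phi$ if
\begin{equation}\label{eq:tame}
\alpha\wedge\alpha\wedge\Omega<0\qquad\text{for all non-zero }\alpha\in\Lmb^2_{21}.
\end{equation}
We call $M$ \emph{tameable} if it carries such a pair $(\Phi,\Omega)$.
\end{definition}

By \eqref{eq:sign}, a torsion-free structure tames itself. There is a definite amount of room around this case:

\begin{lemma}\label{lem:near}
If $\Omega$ is closed and $|\Omega-\Phi|<\sqrt{2/3}$ everywhere, then $\Omega$ tames $\Phi$.
\end{lemma}

\begin{proof}
In a suitable orthonormal coframe $\alpha=\sum_{i=1}^4\lambda_i\,e^{2i-1}\wedge e^{2i}$, so that
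\[
|\alpha\wedge\alpha|^2=4\sum_{i<j}\lambda_i^2\lambda_j^2\leqslant\tfrac32|\alpha|^4.
\]
Hence $|\alpha\wedge\alpha\wedge(\Omega-\Phi)|<|\alpha|^2$ for $\alpha\neq0$, and \eqref{eq:sign} applies.
\end{proof}

\begin{remark}[Open manifolds]
Since $\Spin(7)$ is compact, the orbit of $\Phi$ has an open $\mathrm{GL}(8,\bR)$-invariant neighbourhood that retracts equivariantly onto it, and in which each form satisfies the inequality of Lemma~\ref{lem:near} relative to its image. Gromov's theorem on closed forms \cite{Gromov,EM} then shows that every $\Spin(7)$-structure on an open manifold is homotopic to a tamed one, with $[\Omega]$ arbitrary. The obstructions below therefore disappear once a point is removed.
\end{remark}

A taming form gives a symmetric bilinear form on $H^2(M,\bR)$, namely
\[
q(u,v)=\langle u\cup v\cup[\Omega],[M]\rangle.
\]
We let $p(\Omega)$ denote the largest dimension of a subspace on which $q$ is positive semi-definite. Thus $p(\Omega)=0$ exactly when $q$ is negative definite.

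\section{The instanton complex: from \boldmath{$\Omega$} to \boldmath{$\Ah$}}\label{sec:complex}

Fix a $\Spin(7)$-structure, not yet assumed to be tamed. Let $V$ be a flat Euclidean vector bundle of rank $r$, and write $b_i(V)=\dim H^i(M,V)$. The linearised instanton equation gives a complex
\[
0\longrightarrow\Gamma(V)\xrightarrow{\ d\ }\Gamma(T^*\otimes V)\xrightarrow{\ \pi_7d\ }\Gamma(\Lmb^2_7\otimes V)\longrightarrow0,
\]
and with it an operator
\[
D_V=(d^*,\pi_7d)\colon\ \Gamma(T^*\otimes V)\longrightarrow\Gamma\bigl((\bR\oplus\Lmb^2_7)\otimes V\bigr).
\]
Let $\cH(V)$ be the cokernel of $\pi_7d$, and $h(V)$ its dimension. We drop $V$ from the notation when it is the trivial line bundle.

\begin{lemma}\label{lem:index}
The operator $D_V$ is elliptic of index $-r\Ah(M)$, and
\[
\ker D_V\cong\ker(\pi_7d)/d\Gamma(V),\qquad \coker D_V\cong H^0(M,V)\oplus\cH(V).
\]
\end{lemma}

\begin{proof}
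The symbol of $D$ is the equivariant map
\begin{equation}\label{eq:symbol}
s_\xi(a)=\bigl(-\langle\xi,a\rangle,\ \pi_7(\xi\wedge a)\bigr).
\end{equation}
Now $T^*\otimes T^*=\bR\oplus S^2_0T^*\oplus\Lmb^2_7\oplus\Lmb^2_{21}$ is a sum of inequivalent, absolutely irreducible $\Spin(7)$-modules. So any equivariant surjection from it onto $\bR\oplus\Lmb^2_7$ agrees with \eqref{eq:symbol} up to a non-zero constant on each summand. This applies to Clifford multiplication $T^*\otimes S^-\to S^+$. Up to an automorphism of the target, $D_V$ therefore has the symbol of the Dirac operator from $S^-\otimes V$ to $S^+\otimes V$. As $V$ is flat, the index theorem gives $\ind D_V=-r\Ah(M)$.

For the other assertions, write a $V$-valued $1$-form uniquely as $df+a$ with $d^*a=0$. Then $D_V(df+a)=(d^*df,\pi_7da)$, and the image of $d^*d$ is the orthogonal complement of the parallel sections.
\end{proof}

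Let $\cN(V)$ be the space of \emph{exact} $V$-valued $2$-forms that are sections of $\Lmb^2_{21}\otimes V$.

\begin{proposition}\label{prop:count}
For any $\Spin(7)$-structure,
\[
\dim\cN(V)=b_0(V)-b_1(V)+h(V)-r\Ah(M).
\]
\end{proposition}

\begin{proof}
The exterior derivative maps $\ker(\pi_7d)/d\Gamma(V)$ onto $\cN(V)$, with kernel $H^1(M,V)$. Hence $\dim\ker D_V=b_1(V)+\dim\cN(V)$, and we may apply Lemma~\ref{lem:index}.
\end{proof}

To bring in the cup product, we use the linear map
\[
\kappa\colon H^2(M,\bR)\longrightarrow\cH,\qquad[\alpha]\longmapsto[\pi_7\alpha].
\]

\begin{lemma}\label{lem:vanish}
Suppose that $\Omega$ tames $\Phi$. Then $\cN(V)=0$, so that $\ker D_V$ is the space of harmonic $V$-valued $1$-forms. Moreover, $q$ is negative definite on $\ker\kappa$.
\end{lemma}

\begin{proof}
Let $\alpha=da\in\cN(V)$. Using the metric of $V$ to pair coefficients, we have
\[
\int_M\langle\alpha\wedge\alpha\rangle\wedge\Omega=\int_Md\bigl(\langle a\wedge\alpha\rangle\wedge\Omega\bigr)=0.
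\]
In a local orthonormal frame of $V$, the first integrand is $\sum_i\alpha_i\wedge\alpha_i\wedge\Omega$ with $\alpha_i\in\Lmb^2_{21}$. By \eqref{eq:tame} it is negative wherever $\alpha\neq0$. Thus $\alpha=0$.

If $u=[\alpha]$ lies in $\ker\kappa$, then $\pi_7\alpha=\pi_7da$ for some $a$. So $u$ is represented by the section $\alpha-da$ of $\Lmb^2_{21}$. This section is not identically zero if $u\neq0$, and then $q(u,u)<0$ by \eqref{eq:tame}.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Omega$ tames a $\Spin(7)$-structure on $M$, then
\begin{equation}\label{eq:main}
\Ah(M)\ \geqslant\ 1-b_1(M)+p(\Omega).
\end{equation}
More precisely, $h\geqslant p(\Omega)$, and every flat Euclidean bundle $V$ of rank $r$ satisfies
\begin{equation}\label{eq:twisted}
r\Ah(M)=b_0(V)-b_1(V)+h(V).
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{eq:twisted} is Proposition~\ref{prop:count} with $\cN(V)=0$. A subspace on which $q$ is positive semi-definite meets $\ker\kappa$ trivially, by Lemma~\ref{lem:vanish}, and so embeds in $\cH$. This gives $h\geqslant p(\Omega)$. Now take $V$ trivial.
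\end{proof}

\begin{remark}
If $\Phi=\Omega$ is torsion-free, then $\pi_7$ preserves harmonic forms. Both $h$ and $p(\Omega)$ equal the refined Betti number $b^2_7$, and \eqref{eq:main} becomes the known identity $\Ah=1-b_1+b^2_7$; see \cite[Section 10.6]{Joyce}. The inequality is therefore sharp.
\end{remark}

\begin{corollary}\label{cor:b1}
Let $M$ be tamed by $\Omega$, with $b_1(M)=0$. Then $\Ah(M)\geqslant1$, and in the case of equality $q$ is negative definite. Furthermore,
\[
b_3+b_4^+\ \geqslant\ 25+b_2+2b_4^-+24\,p(\Omega),
\]
and $M$ has neither a metric of positive scalar curvature nor a non-trivial smooth circle action.
\end{corollary}

\begin{proof}
The first assertions are immediate from \eqref{eq:main}. With $b_1=0$, the equation $\delta(M)=0$ reads $24\Ah=-1-b_2+b_3+b_4^+-2b_4^-$, which gives the displayed inequality. Positive scalar curvature or a circle action would force $\Ah=0$, by the theorems of Lichnerowicz and Atiyah--Hirzebruch \cite{LM}.
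\end{proof}

When the fundamental group is infinite, $b_1$ may be replaced by the first $L^2$-Betti number.

\begin{proposition}
A tamed manifold satisfies $\Ah(M)\geqslant-b_1^{(2)}(M)$.
\end{proposition}

\begin{proof}
Let $a$ be an $L^2$ solution of $Da=0$ on the universal cover. The cover has bounded geometry, so $da\in L^2$ by the elliptic estimate. Choose compactly supported functions $0\leqslant\chi_n\leqslant1$, tending pointwise to $1$, with $|d\chi_n|\leqslant1/n$. As $\Omega$ is bounded,
\[
\int\chi_n\,da\wedge da\wedge\Omega=-\int d\chi_n\wedge a\wedge da\wedge\Omega\longrightarrow0,
\]
and \eqref{eq:tame} gives $da=0$. Thus the $L^2$ kernel of $D$ consists of harmonic forms, and its von Neumann dimension is at most $b_1^{(2)}(M)$. By Atiyah's $L^2$ index theorem \cite{Atiyah}, this dimension is at least $\ind D=-\Ah(M)$.
\end{proof}

\section{Manifolds that cannot be tamed}\label{sec:examples}

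\paragraph{Symmetric spaces.}
The first examples have a parallel $4$-form of their own, although it is not of type $\Spin(7)$.

\begin{example}[Wolf spaces]\label{ex:wolf}
The manifolds
\[
\HP,\qquad \mathrm{Gr}_2(\bC^4),\qquad \GT/\mathrm{SO}(4)
\]
are simply connected and spin, and have positive scalar curvature, so $\Ah=0$. The pairs $(\chi,\sigma)$ are $(3,1)$, $(6,2)$ and $(3,1)$. Hence $\delta=0$, and each space has $\Spin(7)$-structures as well as classes in $H^4$ of positive square. By Corollary~\ref{cor:b1}, none is tameable.
\end{example}

In such cases it is not only the definition of taming that fails, but also the estimate it was designed to provide.

\begin{corollary}
Suppose that $\Ah(M)+b_1(M)\leqslant0$, and let $\Phi$ be any $\Spin(7)$-structure inducing the given orientation. Then:
\begin{enumerate}
\item the trivial Hermitian line bundle carries instantons of arbitrarily large energy;
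\item every closed $4$-form $\Omega$ satisfies $\max_M|\Omega-\Phi|\geqslant\sqrt{2/3}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:count} provides a $1$-form $a$ with $0\neq da\in\cN$. The connections $d+ita$, for $t\in\bR$, are instantons of energy $t^2\|da\|^2$. The second part follows from Lemma~\ref{lem:near} and Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Connected sums.}
The invariant \eqref{eq:delta} is even, and $\delta(M\#N)=\delta(M)+\delta(N)+2$. Taking a connected sum with $\HP$ or $S^3\times S^5$ therefore raises $\delta$ by $2$, whilst a sum with $S^4\times S^4$ or $S^2\times S^6$ lowers it by $2$. None of these operations changes $\Ah$ or $\pi_1$.

\begin{example}
For each $m\geqslant0$, the connected sum of $m+1$ copies of $\HP$ and $m$ copies of $S^4\times S^4$ has $\delta=0=\Ah$. These $3$-connected manifolds carry $\Spin(7)$-structures, have $b_4^+=2m+1$, and are not tameable.
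\end{example}

\begin{example}\label{ex:ring}
Let $J$ be one of Joyce's manifolds with holonomy $\Spin(7)$. It is simply connected, with $\Ah(J)=1$ \cite{Joyce}. The manifold
\[
M=J\,\#\,(S^2\times S^6)\,\#\,(S^3\times S^5)
\]
has the same Euler characteristic and Pontryagin numbers as $J$, so it carries $\Spin(7)$-structures. But it has a non-zero class $u\in H^2(M,\bR)$ with $u^2=0$. Thus $p(\Omega)\geqslant1$ for every $\Omega$, and \eqref{eq:main} fails for both orientations. Tameability is therefore not decided by $b_1$ and the characteristic numbers.
\end{example}

\begin{example}
Any finitely presented group is the fundamental group of a closed spin $8$-manifold. Add copies of $J$, with its orientation reversed, until $\Ah+b_1\leqslant0$. Add a copy of $\HP$ to ensure $b_4^+>0$, and then use the operations above to make $\delta=0$. The resulting oriented manifold has the given fundamental group and admits compatible $\Spin(7)$-structures, none of which is tamed.
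\end{example}

\section{Abelian fundamental groups}\label{sec:abelian}

Inequality \eqref{eq:main} says little when $b_1$ is large. To go further, we let the flat bundle in \eqref{eq:twisted} vary.

Two facts about spheres will be used. First, a bilinear map $\bR^k\times\bR^k\to\bR^k$ without zero divisors exists only for $k=1,2,4,8$ \cite{BM,Kervaire}. Second, for $j=1,2$, an oriented real vector bundle $E$ of rank $4j$ over $S^{4j}$ has Pontryagin and Euler numbers related by
\begin{equation}\label{eq:wu}
p_j(E)\equiv2e(E)\pmod4.
\end{equation}
This is Wu's congruence, in the form used in \cite{Milnor}.

\begin{theorem}\label{thm:abelian}
Let $M$ be tamed, with $\pi_1(M)\cong\bZ^k$ and $k\geqslant1$, and let $x_1,\dots,x_k$ be a basis of $H^1(M,\bZ)$. Then $\Ah(M)\geqslant0$. If $\Ah(M)=0$, then $k\in\{1,2,4,8\}$, and moreover:
\begin{enumerate}
\item if $k=4$, then $\langle p_1(M)\,x_1x_2x_3x_4,[M]\rangle\equiv48\pmod{96}$;
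\item if $k=8$, then $\langle x_1\cdots x_8,[M]\rangle$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be a flat Hermitian line bundle with non-trivial holonomy, regarded as a Euclidean bundle of rank $2$. In degrees $0$ and $1$, the cohomology of $M$ with coefficients in $L$ is that of the group $\bZ^k$, which vanishes. By \eqref{eq:twisted}, $2\Ah(M)=h(L)\geqslant0$. From now on assume that $\Ah(M)=0$. Then $D_L$ is injective of index zero, hence \emph{invertible}, for every such $L$.

The kernel $K$ of the untwisted operator $D$ is the space of harmonic $1$-forms. Its cokernel $C\cong\bR\oplus\cH$ has the same dimension $k$. Restricting the symbol \eqref{eq:symbol} to $K$ and projecting to $C$ gives a bilinear map
\[
B\colon K\times K\longrightarrow C,\qquad
B(\xi,a)=\Bigl(-\frac1{\vol(M)}\int_M\langle\xi,a\rangle\vol,\ \kappa[\xi\wedge a]\Bigr).
\]
We claim that $B$ has no zero divisors. Suppose that $B(\xi,a)=0$ with $\xi\neq0$. The class $u=[\xi\wedge a]$ lies in $\ker\kappa$, and $u^2=0$, so $u=0$ by Lemma~\ref{lem:vanish}. Since $H^2(\pi_1(M),\bR)$ injects into $H^2(M,\bR)$, the cup product is injective on $\Lmb^2H^1(M,\bR)$. Hence $a$ is a multiple of $\xi$, and the vanishing of the first component of $B$ gives $a=0$. This proves the claim, and so $k\in\{1,2,4,8\}$.

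Now let $k=4j$ with $j=1$ or $2$. The flat connections $d+2\pi i\xi$, with $\xi\in K$, are parametrised up to gauge by the torus $\mathcal J=K/H^1(M,\bZ)$. They define a family of complex elliptic operators, twisted by the Poincar\'e bundle $P\to M\times\mathcal J$, and given near $\xi=0$ by
\[
D_\xi=D+2\pi i\,s_\xi.
\]
We compute the index of this family, an element of the complex $K$-theory of $\mathcal J$, in two ways.

The operators are invertible away from $0\in\mathcal J$, so the index is determined by a small ball around $0$. On this ball, pass to Sobolev completions and write $D_\xi$ as a $2\times2$ block matrix with respect to the complexifications of $K\oplus K^\perp$ and $C\oplus\operatorname{im}D$. The block from $K^\perp$ to $\operatorname{im}D$ is invertible, and the off-diagonal blocks are $O(|\xi|)$. Eliminating them leaves the finite-dimensional family
\[
2\pi i\,B(\xi,\cdot)+O(|\xi|^2)\colon\ K\otimes\bC\longrightarrow C\otimes\bC.
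\]
As $B$ has no zero divisors, the error term can be removed, on a small sphere, by a linear homotopy through isomorphisms. Let $E$ be the real bundle of rank $k$ over $S^k$ with clutching function $\xi\mapsto B(\xi,\cdot)$. We conclude that the index is, up to sign, the pull-back of $[E\otimes\bC]-k$ by a map $\mathcal J\to S^k$ of degree one.

For fixed $a\neq0$, the map $\xi\mapsto B(\xi,a)$ is a linear isomorphism, so it has degree $\pm1$ on spheres. This degree is the Euler number of $E$. By \eqref{eq:wu}, $p_j(E)\equiv2\pmod4$. The integer
\[
n=\langle\ch(E\otimes\bC),[S^k]\rangle=\pm\frac{p_j(E)}{(2j-1)!}
\]
is therefore twice an odd number if $k=4$, and is odd if $k=8$.

On the other hand, the symbols of the family are those of the Dirac operator twisted by $P$, as in Lemma~\ref{lem:index}. We have $c_1(P)=\sum x_iy_i$ for a basis $y_1,\dots,y_k$ of $H^1(\mathcal J,\bZ)$. The index theorem for families \cite{AS} then gives
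\[
n=\pm\bigl\langle\bigl(1-\tfrac1{24}p_1(M)+\cdots\bigr)\,x_1\cdots x_k,\,[M]\bigr\rangle,
\]
where the bracket is the total $\Ah$-class. Comparing the two values of $n$ proves both congruences.
\end{proof}

All four values of $k$ occur. Take the product of $S^1$ with a simply connected manifold of holonomy $\GT$, of $T^2$ with a simply connected Calabi--Yau threefold, of $T^4$ with a K3 surface, and finally $T^8$. By passing to a finite cover, one sees that the restriction on the rank also holds for infinite, virtually abelian fundamental groups.

\begin{example}
The parallelisable manifolds $T^3\times S^5$, $T^5\times S^3$ and $T^6\times S^2$ carry $\Spin(7)$-structures, and the last two have classes in $H^4$ of positive square. None of them is tameable.
\end{example}

\paragraph{Products with a $4$-torus.}
If $X$ is a closed spin $4$-manifold, then $\delta(T^4\times X)=0$, so this product always has a $\Spin(7)$-structure. Taming is far more selective.

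\begin{corollary}
Let $X$ be a closed simply connected smooth $4$-manifold. If $T^4\times X$ is tameable, then $X$ is homeomorphic to a K3 surface.
\end{corollary}

\begin{proof}
The manifold $X$ is spin, and $\Ah(T^4\times X)=0$. Theorem~\ref{thm:abelian} gives $\sigma(X)\equiv16\pmod{32}$. Orient $X$ so that $\sigma(X)<0$; then $b_2^-(X)\geqslant16$.

By \eqref{eq:main}, $p(\Omega)\leqslant3$. The restriction of $q$ to $H^2(X,\bR)$ is a constant multiple of the intersection form. Since $b_2^-(X)>3$, the constant must be positive, and it follows that $b_2^+(X)\leqslant3$.

Donaldson's theorem \cite{Donaldson} excludes $b_2^+(X)=0$, and Furuta's inequality \cite{Furuta} states that then $b_2^+(X)\geqslant\frac18|\sigma(X)|+1$. Hence $\sigma(X)=-16$ and $b_2^+(X)=3$. The intersection form of $X$ is thus the K3 lattice, and the result follows from Freedman's classification \cite{Freedman}.
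\end{proof}

\begin{remark}
Our conditions are necessary ones; we do not know which of the manifolds that satisfy them are tameable. The proofs also use the full strength of \eqref{eq:tame}. They say nothing about the weaker requirement that a closed $4$-form be positive on Cayley planes, which bounds volumes but not energies.
\end{remark}

\end{document}
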